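# Nodal density of states and the extent of the semimetal in three dimensional disordered Dirac systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matching upper and lower bounds on the logarithm of the average density of states $\rho_a(0)$ at the node of a lattice Dirac semimetal with weak scalar or axial disorder. For the box distribution of width $W$ used in the original numerical phase diagram, $-\ln\rho_a(0)$ is of order $(t/W)^3$, where $t$ is the hopping. For Gaussian disorder it is of order $(t/W)^2$, as instanton calculations predict. More generally, a tail exponent $p\ge2$, $p\neq3$, gives the power $\min(p,3)$. We also prove that the number of states with energy in $[-E,E]$ follows the clean law $E^3$ down to an exponentially small energy governed by the same power. The incompressible semimetal is therefore an exponentially wide scaling regime and not a phase. The proof combines an exact renormalization group with concentration of measure.

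---

In a three dimensional Dirac semimetal (DSM) the bands meet at isolated points, and the density of states (DOS) vanishes as $E^2$. Whether this zero survives disorder decides whether the DSM is thermodynamically distinct from a metal. Weak short range disorder is irrelevant by power counting, and field theory predicts a transition at a finite strength [1,2]. Pixley, Goswami and Das Sarma [3] studied this numerically on a cubic lattice with box disorder. They reported an incompressible DSM for $W<W_c\approx2.55t$, followed by a diffusive metal and then an Anderson insulator.

The first of these phases has been disputed. Nandkishore, Huse and Sondhi [4] argued that rare resonant wells give $\rho_a(0)\sim e^{-\mathrm{const}/W^2}$ for Gaussian disorder, and later numerics supported them [5]. Buchhold, Diehl and Altland [6] argued that fluctuations cancel this contribution. Wilson [7] has recently evaluated the instanton and its one loop prefactor for a continuum Weyl cone with Gaussian disorder, and found a nonzero result. A current review [8] accordingly states that $\rho_a(0)>0$ for unbounded distributions. A saddle point expansion does not, however, bound the contributions that it omits, and the Gaussian instanton does not describe the bounded disorder of Ref. [3].

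Rigorous work has given lower bounds. Wegner's argument [9], completed by Jeske and by Hislop and Müller [10], shows that the DOS is positive inside the spectrum; see also Ref. [11]. Positivity is thus not new. At a Dirac node, though, the argument of Ref. [10] needs cubes of side $\sim W^{-3}$ and gives only $e^{-C/W^9}$. In the other direction, Wegner's upper bound is $C/W$, which diverges at weak disorder, and the rigorous renormalization group of Ref. [12] treats a hierarchical approximation. To our knowledge it has not been proved that $\rho_a(0)$ even tends to zero with $W$.

Here we determine the order of $\ln\rho_a(0)$ in the thermodynamic limit for the model of Ref. [3], including all intervalley scattering. The main new results are the exponentially small upper bound, the $W^{-3}$ law for box disorder, and the proof of semimetal scaling above the rare region scale.

We set $t=1$. In the chiral basis the Dirac Hamiltonian of Ref. [3] splits into two blocks, for either scalar or axial disorder. The distribution of the potential is even, so each block has the same average DOS as

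$$
H=H_0+V,\qquad H_0(k)=\sum_{\mu=1}^3\sigma_\mu\sin k_\mu . \tag{1}
$$

The $V_x$ are independent, with probability density

$$
\mathcal P(V)\propto \exp\left(-|2V/W|^p\right),\qquad 2\le p\le\infty,\quad p\ne3 . \tag{2}
$$

The case $p=2$ is Gaussian, and $p=\infty$ is the box $[-W/2,W/2]$. Positive constants $c,C$ may depend on $p$ and change from line to line, but never depend on $W$, energy or system size.

***Average DOS:*** Let $E_n,\psi_n$ be the eigenvalues and normalized eigenvectors on a periodic lattice of side $M$. For an interval $I$ define

$$
\mu_x(I)=\frac12\sum_{E_n\in I}|\psi_n(x)|^2,\qquad N(I)=\langle\mu_x(I)\rangle ,
$$

where $\langle\cdots\rangle$ is the disorder average. As $M\to\infty$, $N(I)\to\int_I\rho_a(E)\,dE$. We will use the standard spectral averaging inequality [9], which holds when all other potentials are fixed:

$$
\int dV_x\,\mu_x(I)\le|I| . \tag{3}
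$$

**Theorem.** *Let $\gamma=\min(p,3)$. For all sufficiently small $W$ there is an energy $E_W$, with $e^{-C/W^\gamma}\le E_W\le e^{-c/W^\gamma}$, such that*

$$
e^{-C/W^\gamma}\le\rho_a(E)\le e^{-c/W^\gamma}\qquad\text{for }|E|\le E_W, \tag{4}
$$

$$
cE^3\le\int_{-E}^{E}\rho_a(E')\,dE'\le CE^3\qquad\text{for }E_W\le E\le W . \tag{5}
$$

*For every $W>0$, $\rho_a$ is bounded away from zero near $E=0$.*

We prove Eq. (4) as a bound on $N(I)/|I|$ for every interval $I\subset[-E_W,E_W]$. It therefore holds for almost every $E$, and it holds for the broadened DOS at exactly $E=0$ as the broadening is removed.

The exponent has a simple origin. A well of radius $R$ resonates when its depth is of order $1/R$ [4]. A well on a few sites costs $W^{-p}$ in log probability, while a well of depth $W$ costs its volume, $W^{-3}$. The upper bound says that no other mechanism does parametrically better than these two.

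***Rare regions:*** We first prove the lower bound. We use Wegner's change of variables [9,10], but replace the counting of states in a cube by a single trial state.

Suppose that a finite set $Q$ contains the support of a unit vector $\varphi$ and all neighbors of that support, and that $\|H_0\varphi\|\le\kappa$. On $Q$ write $V_x=s+y_x$, with $y_x=0$ at one chosen site. The Jacobian is one. Restrict to $|y_x|\le\kappa$ and $|s|\le3\kappa$, and fix $y$ and the potential outside $Q$.

Take $|E|\le\kappa$, excluding the finitely many eigenvalues of the block $H_{Q^c}$. Then $H-E$ is singular exactly when $S+s$ is, where

$$
S=(H_0)_Q+y-E-H_{QQ^c}(H_{Q^c}-E)^{-1}H_{Q^cQ}
$$

is Hermitian and independent of $s$. The last term annihilates $\varphi$, so $\|S\varphi\|\le3\kappa$. Hence $S$ has an eigenvalue in $[-3\kappa,3\kappa]$, and some level $E_n(s)$ passes through $E$, whatever the environment is.

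Since $dE_n/ds=\sum_{x\in Q}|\psi_n(x)|^2$, it follows that $\int ds\sum_{x\in Q}\mu_x(I)\ge|I|/2$ for $I\subset[-\kappa,\kappa]$. Integrating over the remaining variables gives

$$
\frac{N(I)}{|I|}\ge\frac{\left[2\kappa\,\mathcal P(4\kappa)\right]^{|Q|}}{4\kappa|Q|}. \tag{6}
$$

A product of tent functions on a cube of side $R$ has $\|H_0\varphi\|\le C/R$. We may therefore take $\kappa=W/10$ and $|Q|\le C(1+W^{-3})$, for which $2\kappa\mathcal P(4\kappa)\ge c$. This proves positivity for every $W$, and the bound $e^{-C/W^3}$ for small $W$. For $p<3$ we take instead $\varphi$ on a single site, with $|Q|=7$ and $\kappa=\sqrt{3/2}$. This gives $e^{-C/W^p}$.

***Renormalization group:*** The remaining bounds require control of a typical sample up to exponentially large distances. Consider the Hamiltonian $H_L$ of Eq. (1) on an auxiliary torus whose side $L$ is the smallest even integer above $e^{a/W^\gamma}$. Set $E_W=L^{-1/4}$ and $\ell_j=2^j\ell_0$, with

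$$
\ell_0=W^{2-p}\quad(p<3),\qquad \ell_0=b/W\quad(p>3).
$$

Here $a$ and $b$ are small constants.

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. With $\varepsilon(k)=(\sum_\mu\sin^2k_\mu)^{1/2}$, define the low momentum filter and the high momentum propagator

$$
P_j=\chi(\ell_j\varepsilon(k)),\qquad D_j=(1-P_{j+1})H_0^{-1}.
$$

Note that $P_iP_j=P_j$ for $i<j$. Eliminating the high momenta produces

$$
\Omega_j=(1+D_jV)^{-1},\qquad A_j=\Omega_jP_j,\qquad U_j=P_jVA_j,\qquad R_j=\Omega_jD_j .
$$

The operator $A_j$ dresses slow waves, and $U_j$ is their effective potential. Applying $D_j$ to $H_L\psi$ gives, for any $\psi$, the exact identity

$$
\psi=A_jP_{j+1}\psi+R_jH_L\psi . \tag{7}
$$

With $|x|$ the lattice distance on the torus, introduce the weights

$$
w_j(x)=\frac{\ell_j^2}{(\ell_j+|x|)^5},\qquad h(x)=\frac{\ell_0^3}{(1+|x|)^2(\ell_0+|x|)^3}.
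$$

**Proposition.** *Choose $\delta,b,a,W$ sufficiently small, in this order. There is a set $\mathcal S$ of potentials on the torus, of probability at least $1-1/L$, on which $\max_x|V_x|\le\delta$ and the following holds. For every $\ell_j\le\sqrt L$, the operator $\Omega_j$ exists and*

$$
|A_j(x,y)|\le C2^{j/16}w_j(x-y),\qquad |R_j(x,y)|\le g_j(x-y), \tag{8}
$$

$$
\|U_j\|\le C/\ell_j,\qquad \|R_j\|\le C\ell_j . \tag{9}
$$

*Here $g_j=Ch+C\sum_{i<j}2^{i/8}\ell_iw_i$, the symbol $\|\cdot\|$ denotes the operator norm, and $C$ is independent of $\delta,b,a$.*

The proof is in Sec. I of the Supplemental Material. The elimination of momenta is in the spirit of the smooth Feshbach map [13]. Iterating it while a statistical symmetry forbids the relevant couplings follows the strategy of Bricmont and Kupiainen for random walks [14]. The use of concentration at each scale is familiar from quantitative homogenization [15].

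***Semimetal regime:*** We now prove Eq. (5). Let $n_L(E)$ count the eigenvalues of $H_L$ in $[-E,E]$, and take $V\in\mathcal S$ and $E_W\le E\le W$.

For the upper bound, choose the largest $\ell_j$ with $C\ell_jE\le\frac12$, where $C$ is the constant in Eq. (9). Such a scale exists because $\ell_0W$ is small. Let $\psi$ lie in the spectral subspace of $[-E,E]$ and satisfy $P_{j+1}\psi=0$. Then Eq. (7) gives $\|\psi\|\le\frac12\|\psi\|$, so $\psi=0$. Thus

$$
n_L(E)\le\operatorname{rank}P_{j+1}\le C(LE)^3 .
$$

For the lower bound, let $\varphi$ be any combination of the modes on which $P_{j+1}=1$. There are at least $c(L/\ell_j)^3$ such modes. Put $\psi=\Omega_j\varphi=\varphi-D_jV\psi$. Since $D_j\varphi=0$, the two terms are orthogonal, and $\|\psi\|\ge\|\varphi\|$. Moreover,

$$
H_L\psi=H_0\varphi+P_{j+1}U_j\varphi,\qquad\text{so}\qquad\|H_L\psi\|\le C\|\psi\|/\ell_j .
$$

Choosing the smallest $\ell_j\ge C/E$, the min-max principle gives $n_L(E)\ge c(LE)^3$.

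Finally, cut the large lattice into cubes of side $L$ and make each cube periodic. This is a perturbation of rank $O(L^2)$ per cube, so

$$
\int_{-E}^E\rho_a=\frac{\langle n_L(E)\rangle}{2L^3}+O(1/L).
$$

Potentials outside $\mathcal S$ contribute another $O(1/L)$. Both errors are negligible compared with $E^3\ge L^{-3/4}$, which proves Eq. (5).

***Wave function:*** Counting states cannot prove the upper bound in Eq. (4), because it leaves open a narrow peak at $E=0$. We need an estimate that is linear in $|I|$ for arbitrarily short intervals. It comes from the following extension of Wegner's bound, proved in Sec. II of the Supplemental Material.

**Lemma.** *For any nonrandom vector $\varphi$ and any interval $I$,*

$$
\Big\langle\sum_{E_n\in I}|(\varphi,\psi_n)|^2\Big\rangle\le\frac CW\Big(\sum_x|\varphi(x)|^{4/3}\Big)^{3/2}|I| . \tag{10}
$$

For $|\varphi|\le Cw_j$ the right side is at most $C\ell_j^{-3/2}|I|/W$. We exploit this gain by expressing an eigenfunction through its local averages.

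Fix $j$ so that $\ell=\ell_j$ lies in $(\frac12L^{1/8},L^{1/8}]$, and write $g=g_j$. Let $\Lambda$ be a cube of side $L$ centered at the origin of the large lattice, and identify it with the auxiliary torus. The definition of $g$ gives

$$
g(0)\le C,\qquad\sum_yg(y)\le C\ell^{9/8},\qquad\sum_{y\in\partial\Lambda}g(y)\le C\ell^4/L^3\le1/L . \tag{11}
$$

Let $V'$ equal $V$ on $\Lambda$, except that $V_0$ is replaced by an independent copy $V_0'$. Take an eigenfunction $\psi$ of the *large* system with $|E_n|\le E_W$. Its restriction to $\Lambda$ obeys

$$
H_L[V']\psi=E_n\psi+(V_0'-V_0)\psi(0)\mathbf 1_{\{0\}}+f .
$$

The term $f$ corrects the boundary bonds. It is supported on $\partial\Lambda$, and $|f(y)|$ is bounded by the sum of $|\psi|$ over at most six fixed sites.

Suppose that $V'\in\mathcal S$ and $|V_0|\le\delta$, and evaluate Eq. (7) for $V'$ at the origin. The term containing $\psi(0)$ is at most $2\delta g(0)|\psi(0)|\le\frac12|\psi(0)|$, so it can be moved to the left side. Equations (8) and (11) and the Cauchy–Schwarz inequality then give

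$$
|\psi(0)|^2\le C\ell^{1/8}\sum_yw_j(y)|(P_{j+1}\psi)(y)|^2+CE_W^2\ell^{9/8}\sum_yg(y)|\psi(y)|^2+\frac CL\sum_{y}g(y)|f(y)|^2 . \tag{12}
$$

All the weights are nonrandom. We sum over $E_n\in I\subset[-E_W,E_W]$ and average. The Lemma bounds the first term, since each spinor component of $(P_{j+1}\psi)(y)$ is an overlap with a fixed vector bounded by $Cw_j(\cdot-y)$. By translation invariance, the other two terms are bounded by multiples of $N(I)$.

The excluded potentials are handled by Eq. (3). The event $V'\notin\mathcal S$ is independent of $V_0$, so it contributes at most $\mathcal P(0)|I|/L$. The event $|V_0|>\delta$ contributes at most $\mathcal P(\delta)|I|$. Altogether,

$$
N(I)\le\left[\frac{C\ell^{-11/8}}W+\frac{\mathcal P(0)}L+\mathcal P(\delta)\right]|I|+C\left(E_W^2\ell^{9/4}+L^{-2}\right)N(I).
$$

The coefficient of $N(I)$ on the right is at most $CL^{-7/32}<\frac12$. The square bracket is at most $e^{-c/W^\gamma}$, because $p\ge\gamma$. The estimate is uniform in $M$, and the Theorem is proved.

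In conclusion, the model of Ref. [3] is compressible at every $W>0$, so $\rho_a(0)$ is not an order parameter for a transition at $W_c$. At weak disorder its nodal DOS lies between $e^{-C/W^3}$ and $e^{-c/W^3}$, parametrically below the Gaussian law. This is consistent with the absence of visible rare region effects in Ref. [3]. The cubic law (5) holds down to $e^{-c/W^\gamma}$, and by Eq. (4) it fails below $e^{-C/W^\gamma}$, which locates the crossover on a logarithmic scale.

We have not determined the constant in the exponent or the prefactor, which Ref. [7] computes at one loop for its continuum model, and we have left aside the marginal case $p=3$. By Jensen's inequality our upper bound also applies to the typical DOS. Whether the typical DOS and the conductivity are positive at weak disorder is not settled here. All results apply equally to the time reversal symmetric Weyl semimetal of Eq. (1).

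### References

1. E. Fradkin, Phys. Rev. B **33**, 3257 and 3263 (1986).
2. P. Goswami and S. Chakravarty, Phys. Rev. Lett. **107**, 196803 (2011).
3. J. H. Pixley, P. Goswami, and S. Das Sarma, Phys. Rev. Lett. **115**, 076601 (2015); arXiv:1502.07778.
4. R. Nandkishore, D. A. Huse, and S. L. Sondhi, Phys. Rev. B **89**, 245110 (2014).
5. J. H. Pixley, D. A. Huse, and S. Das Sarma, Phys. Rev. X **6**, 021042 (2016); J. H. Pixley and J. H. Wilson, Ann. Phys. **435**, 168455 (2021).
6. M. Buchhold, S. Diehl, and A. Altland, arXiv:1805.00018 and arXiv:1809.04615.
7. J. H. Wilson, arXiv:2609.30372.
8. P. W. Brouwer, M. S. Foster, J. H. Pixley, L. Radzihovsky, B. Roy, and J. H. Wilson, arXiv:2612.27341.
9. F. Wegner, Z. Phys. B **44**, 9 (1981).
10. P. D. Hislop and P. Müller, arXiv:0705.1707; F. Jeske, Ph.D. thesis, Ruhr-Universität Bochum (1992).
11. K. Ziegler and A. Sinner, arXiv:1705.00019.
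12. G. Antinucci, L. Fresta, and M. Porta, arXiv:1901.04617.
13. V. Bach, T. Chen, J. Fröhlich, and I. M. Sigal, J. Funct. Anal. **203**, 44 (2003).
14. J. Bricmont and A. Kupiainen, Commun. Math. Phys. **142**, 345 (1991).
15. S. Armstrong, T. Kuusi, and J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity* (Springer, 2019).
16. M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001), Chaps. 2 and 5.
17. P. Lloyd, J. Phys. C **2**, 1717 (1969).
18. J. T. Edwards and D. J. Thouless, J. Phys. C **4**, 453 (1971); F. Constantinescu, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 571 (1984).

---

# Supplemental Material

Section I proves the Proposition, and Sec. II proves the Lemma. All operators are finite matrices. In Sec. I the constants $c,C$ are independent of $\delta,b,a$ and of the constant $K$ introduced below, while $c'$ may depend on $\delta$ and $b$.

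## I. Renormalization group arguments

***Kernel estimates.*** Define the weighted norm

$$
\|X\|_j=\max_{x,y}\frac{|X(x,y)|}{w_j(x-y)},
$$

where $|\cdot|$ is the norm of a $2\times2$ block. The weights satisfy

$$
\sum_x w_j\le C,\quad\sum_x|x|w_j\le C\ell_j,\quad\sum_x w_j^2\le C\ell_j^{-3},\quad\sum_x h\le C\ell_0,\quad\ell_0w_0\le h .
$$

In particular $\|X\|\le C\|X\|_j$ by the Schur test.

Let $i\le j$. For any $x$ and $y$, one of the following two cases holds:

$$
\begin{aligned}
|y|\le\tfrac12(\ell_j+|x|)&:\quad w_j(x-y)\le32\,w_j(x),\\
|y|>\tfrac12(\ell_j+|x|)&:\quad w_i(y)\le32(\ell_i/\ell_j)^2w_j(x).
\end{aligned}\tag{S1}
$$

It follows that

$$
w_i(y)w_j(x-y)\le Cw_j(x)\,[w_i(y)+w_j(x-y)], \tag{S2}
$$

and hence that $\|XY\|_j$ and $\|YX\|_j$ are at most $C\|X\|_i\|Y\|_j$. Similarly,

$$
h(y)\,m(x-y)\le Cm(x)\,[h(y)+h(x-y)]\qquad\text{for }m=w_0\text{ or }m=h. \tag{S3}
$$

For $m=h$ this holds because $|y|$ or $|x-y|$ is at least $|x|/2$. For $m=w_0$ use Eq. (S1) with $i=j=0$; in its second case $h(y)\le C\ell_0w_0(x)$, and $\ell_0w_0(x-y)\le h(x-y)$.

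The single scale propagator is

$$
G_j=D_{j+1}-D_j=(P_{j+1}-P_{j+2})H_0^{-1}=P_jG_jP_j .
$$

Its symbol is $O(\ell_j)$ and is supported in a volume $O(\ell_j^{-3})$, and each derivative costs a factor $\ell_j$. Integration by parts bounds its kernel by $C_n\ell_j^{-2}(1+|x|/\ell_j)^{-n}$ for every $n$. Periodization preserves such bounds when $n>3$ and $\ell_j\le L$. The same reasoning applies to $P_j$. Summing the shell bound with $n=6$ over the dyadic scales between $1$ and $2\ell_0$ bounds $D_0$. We obtain

$$
\|P_j\|_j\le C,\qquad\|G_j\|_j\le C\ell_j,\qquad|D_0(x)|\le Ch(x). \tag{S4}
$$

We also need a gain for odd kernels. If $r$ is translation invariant and $r(-x)=-r(x)$, then

$$
\ell_j\|P_jr\|_j\le C\ell_i\|r\|_i\qquad(i\le j). \tag{S5}
$$

To prove this, write $P_j(x)=\sum_Qe^{iQ\cdot x}q(x)$, where $Q$ runs over the eight nodes $\{0,\pi\}^3$. Here $|q|\le Cw_j$, and the lattice gradient of $q$ is bounded by $Cw_j/\ell_j$. Since $Q\equiv-Q$, oddness gives $\sum_ye^{-iQ\cdot y}r(y)=0$. Therefore

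$$
(P_jr)(x)=\sum_Qe^{iQ\cdot x}\sum_y[q(x-y)-q(x)]e^{-iQ\cdot y}r(y).
$$

In the first case of Eq. (S1) the bracket is at most $C|y|w_j(x)/\ell_j$, and $\sum|y|w_i(y)\le C\ell_i$. In the second case we bound the two terms separately. The term $q(x-y)$ is controlled by Eq. (S1) and $\sum|q|\le C$. The term $q(x)$ is controlled by $\sum_{|y|>\ell_j/2}w_i(y)\le C(\ell_i/\ell_j)^2$. This proves Eq. (S5).

***Exact recursion.*** Suppose that $\Omega_j$ and $B_j=(1+G_jU_j)^{-1}$ exist. We have

$$
1+D_{j+1}V=(1+G_jV\Omega_j)(1+D_jV),\qquad(1+G_jV\Omega_j)P_j=P_j(1+G_jU_j).
$$

Because $G_j=P_jG_jP_j$, we also have $\det(1+G_jV\Omega_j)=\det(1+G_jU_j)$. Thus $\Omega_{j+1}$ exists and $\Omega_{j+1}P_j=A_jB_j$. Using $R_j=D_j\Omega_j^\dagger$, we find $R_{j+1}-R_j=\Omega_{j+1}G_j\Omega_j^\dagger$. Consequently

$$
A_{j+1}=A_jB_jP_{j+1},\qquad U_{j+1}=P_{j+1}U_jB_jP_{j+1},\qquad R_{j+1}=R_j+A_jB_jG_jA_j^\dagger . \tag{S6}
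$$

Since $P_i(B_i-1)=B_i-1$, we have $P_iB_iP_{i+1}=B_iP_{i+1}$. The intermediate filters therefore drop out:

$$
A_j=A_0B_0B_1\cdots B_{j-1}P_j\qquad(j\ge1). \tag{S7}
$$

Finally, $V\Omega_j=\Omega_j^\dagger V$ gives an exact formula for the dependence on the potential:

$$
U_j[V]-U_j[\tilde V]=A_j[V]^\dagger(V-\tilde V)A_j[\tilde V]. \tag{S8}
$$

***The first scale.*** Let $\mathcal S_0$ be the event

$$
\max_x\sum_zh(x-z)|V_z|\le\delta .
$$

It implies $|V_x|\le\delta$, since $h(0)=1$. By Eqs. (S3) and (S4), the map $X\mapsto D_0VX$ has norm at most $C\delta$ for both weights $w_0$ and $h$. For small $\delta$ the Neumann series for $\Omega_0$ converges. Using also $|P_0|\le Ch/\ell_0$, we get

$$
\|A_0\|_0\le C,\qquad\ell_0\|U_0\|_0\le C\delta,\qquad|R_0(x,y)|\le Ch(x-y). \tag{S9}
$$

Let $p'=p/(p-1)$, with $p'=1$ for the box. The distribution (2) satisfies $\ln\langle e^{\lambda|V|}\rangle\le C[\lambda W+(\lambda W)^{p'}]$ for $\lambda\ge0$; for $\lambda W\ge1$ this follows from Young's inequality. The exponential Markov inequality gives

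$$
\Pr(\mathcal S_0^c)\le L^3\exp\Big[-\lambda\delta+C\lambda W\ell_0+C(\lambda W)^{p'}\sum_xh(x)^{p'}\Big].
$$

- For $p<3$ we have $\sum h^{p'}\le C$ and $W\ell_0\to0$. Take $\lambda=bW^{-p}$. The exponent is at most $[-b\delta+Cb^{p'}+o(1)]W^{-p}$.
- For $p>3$ we have $\sum h^{p'}\le C\ell_0^{3-2p'}$. Take $\lambda=\ell_0^2/W=\ell_0^3/b$. The exponent is at most $(C-\delta/b)\ell_0^3$.

In both cases a small $b$ gives

$$
\Pr(\mathcal S_0^c)\le L^3e^{-c'/W^\gamma}. \tag{S10}
$$

***The induction.*** Put $\delta_j=2^{-j/4}\delta$, and define recursively

$$
\Sigma_j=\langle U_j\mid\mathcal S_j\rangle,\qquad\mathcal S_{j+1}=\mathcal S_j\cap\{\ell_j\|U_j-\Sigma_j\|_j\le\delta_j\}.
$$

We prove by induction, for $\ell_j\le\sqrt L$, that

$$
\Pr(\mathcal S_j)\ge\tfrac12,\qquad\ell_j\|\Sigma_j\|_j\le K\delta . \tag{S11}
$$

Here $K$ is a large constant, fixed before $\delta$. The case $j=0$ follows from Eqs. (S9) and (S10) for small $a$ and $W$.

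If Eq. (S11) holds at step $i$, then on $\mathcal S_{i+1}$ we have $\|G_iU_i\|_i\le CK\delta$. For small $\delta$, both $B_i$ and $\bar B_i=(1+G_i\Sigma_i)^{-1}$ exist, and

$$
\|B_i-1\|_i+\|\bar B_i-1\|_i\le CK\delta,\qquad\|B_i-\bar B_i\|_i\le C\delta_i . \tag{S12}
$$

So $U_{i+1}$ is defined and bounded on $\mathcal S_{i+1}$.

The disorder measure is invariant under translations and under $V_x\to-V_{-x}$. The kernels $D_i$ and $G_i$ are odd, and $P_i$ is even. The second transformation therefore sends $U_i(x,y)$ to $-U_i(-x,-y)$, and acts in the same way on $U_iB_i$. Inductively, each $\mathcal S_i$ is invariant under both operations, and each $\Sigma_i$ is a translation invariant odd kernel.

Assume now that Eq. (S11) holds through step $j$. We first bound the fluctuations at step $j$ and then the mean at step $j+1$.

*Fluctuations.* On $\mathcal S_j$, Eqs. (S2), (S7) and (S12) give

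$$
\|A_j\|_j\le C(1+CK\delta)^j\le C2^{j/16} \tag{S13}
$$

for small $\delta$. For any two potentials in $\mathcal S_j$, Eqs. (S8) and (S2) and the Cauchy–Schwarz inequality then give

$$
\big|(U_j[V]-U_j[\tilde V])(x,y)\big|\le C2^{j/8}\ell_j^{-3/2}\,w_j(x-y)\,\|V-\tilde V\|_2 . \tag{S14}
$$

No convexity of $\mathcal S_j$ is needed, because Eq. (S8) is exact.

We use the following dimension independent concentration inequality [16]. If a real function $F$ of independent variables distributed as in Eq. (2) has Euclidean Lipschitz constant $\Theta$, then

$$
\Pr(|F-\langle F\rangle|>u)\le2e^{-cu^2/(W\Theta)^2}.
$$

For the box this holds because the uniform law is a Lipschitz image of a Gaussian. For finite $p\ge2$ it follows from the logarithmic Sobolev inequality, since $|v|^p$ is a bounded perturbation of a uniformly convex function.

Take the real or imaginary part of one matrix element of $U_j$. Extend it from $\mathcal S_j$ to a function $F$ of all potentials with the same Lipschitz constant $\Theta$, by setting $F(V)=\inf_{\tilde V\in\mathcal S_j}[F(\tilde V)+\Theta\|V-\tilde V\|_2]$. Because $\Pr(\mathcal S_j)\ge\frac12$,

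$$
|\langle F\mid\mathcal S_j\rangle-\langle F\rangle|\le2\big\langle|F-\langle F\rangle|\big\rangle\le CW\Theta .
$$

The concentration inequality therefore also holds about the conditional mean, with different constants. We apply it with $u=c\delta_jw_j(x-y)/\ell_j$ and sum over all matrix elements. Since $\ell_0/W^2\ge c'W^{-\gamma}$,

$$
\Pr(\mathcal S_j\setminus\mathcal S_{j+1})\le CL^6\exp\left(-\frac{c\,\delta_j^2\ell_j}{2^{j/4}W^2}\right)\le CL^6e^{-c'2^{j/4}/W^\gamma}. \tag{S15}
$$

For small $a$ and $W$, the bounds (S10) and (S15), summed over all steps, total at most $1/L$. In particular $\Pr(\mathcal S_{j+1})\ge\frac12$.

*Mean.* For $i\le j$ define

$$
r_i=\langle U_iB_i\mid\mathcal S_{i+1}\rangle-\Sigma_i\bar B_i .
$$

This kernel is translation invariant and odd. The identity

$$
U_iB_i-\Sigma_i\bar B_i=(1+\Sigma_iG_i)^{-1}(U_i-\Sigma_i)B_i
$$

shows that $\ell_i\|r_i\|_i\le C\delta_i$.

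The filters $P_i$ commute with translation invariant operators, so Eq. (S6) gives

$$
\Sigma_{i+1}=P_{i+1}^2\left(\Sigma_i+r_i-\Sigma_iG_i\Sigma_i\bar B_i\right).
$$

Iterating,

$$
\Sigma_{j+1}=P_{j+1}^2\Big[\Sigma_0+\sum_{i\le j}r_i-\sum_{i\le j}\Sigma_iG_i\Sigma_i\bar B_i\Big].
$$

Equation (S5) applies to $\Sigma_0$ and to every $r_i$. In the last sum only $i=j-1$ and $i=j$ survive, because $P_{j+1}G_i=0$ for $i\le j-2$. Hence

$$
\ell_{j+1}\|\Sigma_{j+1}\|_{j+1}\le C\delta+C\sum_{i\le j}\delta_i+CK^2\delta^2\le C\delta+CK^2\delta^2 .
$$

Choosing $K$ large and then $\delta$ small makes this at most $K\delta$. This closes the induction.

***Proof of the Proposition.*** Let $J$ be the last index with $\ell_J\le\sqrt L$, and take $\mathcal S=\mathcal S_{J+1}$. We have shown that $\Pr(\mathcal S)\ge1-1/L$. The bound on $A_j$ is Eq. (S13), and the bound on $U_j$ follows from Eq. (S11) and the definition of $\mathcal S_{j+1}$. By Eqs. (S6) and (S13), $\|R_{i+1}-R_i\|_i\le C2^{i/8}\ell_i$. Together with Eq. (S9), this gives the kernel bound on $R_j$.

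It remains to bound the operator norm of $R_j$ without the factor $2^{j/8}$. Each $\bar B_i$ is a Fourier multiplier of norm at most $2$, and it equals $1$ outside the shell $1/(16\ell_i)\le\varepsilon(k)\le1/(4\ell_i)$. A given momentum lies in at most three shells. Any product of consecutive $\bar B_i$ therefore has norm at most $8$. Expanding in the differences $B_i-\bar B_i$ and using Eq. (S12),

$$
\|B_0\cdots B_{j-1}\|\le8\prod_i(1+C\delta_i)\le C .
$$

Thus $\|A_j\|\le C$ by Eq. (S7). Equations (S6) and (S9) now give $\|R_j\|\le C\ell_0+C\sum_{i<j}\ell_i\le C\ell_j$. ∎

## II. Additional spectral estimate

We prove Eq. (10) by giving each $V_x$ a small imaginary part, at a cost that is only quadratic in its size. Cauchy averaging goes back to Lloyd [17], and the deformation of disorder integrals to Ref. [18].

An even unimodal density is a mixture of boxes. We may therefore write $V_x=\beta_xv_x$, where $v_x$ is uniform on $[-1,1]$ and the $\beta_x>0$ are independent, with $\langle1/\beta_x\rangle=2\mathcal P(0)\le C/W$. Fix the $\beta_x$, and set

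$$
u_x=\frac{|\varphi(x)|^{2/3}}{\big(\sum_y|\varphi(y)|^{4/3}\big)^{1/2}},\qquad\text{so that}\qquad\sum_xu_x^2=1 .
$$

Sites with $u_x=0$ are left untouched below. For $\operatorname{Im}z>0$, the function $\Phi=(\varphi,(H-z)^{-1}\varphi)$ is bounded and analytic in the $V_x$ on their lower half planes. For real $V$ it has $\operatorname{Im}\Phi\ge0$.

We first smooth the edges of the box. Replace $v_x$ by $(1+u_x^2)(v_x+u_x^4\xi_x)$, where the $\xi_x$ are independent standard Cauchy variables. On $[-1,1]$ the new variable has density at least

$$
\frac{1}{2(1+u_x^2)}\Pr\left(|\xi_x|\le\frac1{u_x^2(1+u_x^2)}\right)\ge\frac1{2(1+Cu_x^2)} .
$$

Since $\operatorname{Im}\Phi\ge0$, its original average is at most $\prod_x(1+Cu_x^2)\le C$ times its new average. The Cauchy integrals are done exactly by setting $\xi_x=-i$.

Next deform each remaining integral, with its endpoints fixed, according to

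$$
v_x\to v_x-iu_xs(v_x),\qquad s(v)=(1-v^2)^{3/4}.
$$

The Jacobian is $J_x=1-iu_xs'(v_x)$. On the new contours,

$$
\Gamma_x:=-\operatorname{Im}V_x\ge\beta_x\left[u_x^4+u_xs(v_x)\right].
$$

For $\zeta=(H-z)^{-1}\varphi$, taking the imaginary part of $(\zeta,(H-z)\zeta)=(\zeta,\varphi)$ gives $(\zeta,\Gamma\zeta)\le|\Phi|$. The Cauchy–Schwarz inequality gives $|\Phi|^2\le(\zeta,\Gamma\zeta)\sum_x|\varphi(x)|^2/\Gamma_x$, where the sum runs over the support of $\varphi$. Hence

$$
|\Phi|\le\sum_x\frac{|\varphi(x)|^2}{\Gamma_x},
$$

uniformly in $z$.

Both $s'^2$ and $1/s$ are integrable on $[-1,1]$. The averages over $v_x$ therefore obey

$$
\langle|J_x|\rangle\le1+Cu_x^2,\qquad
\left\langle\frac{|J_x|}{u_x^4+u_xs}\right\rangle\le\frac{\langle1/s\rangle}{u_x}+\ln(1+u_x^{-3})\le\frac C{u_x}.
$$

Multiplying over sites and finally averaging over the $\beta_x$, we obtain

$$
\langle\operatorname{Im}\Phi\rangle\le\frac CW\sum_x\frac{|\varphi(x)|^2}{u_x}=\frac CW\Big(\sum_x|\varphi(x)|^{4/3}\Big)^{3/2}.
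$$

Integrating over $\operatorname{Re}z\in I$ and letting $\operatorname{Im}z\to0$ proves Eq. (10). ∎
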